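\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Non-vanishing Property for the Signature of a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Boedihardjo and Geng: if a continuous
path of finite length in a real Banach space is not tree-like, then all but
finitely many components of its signature are nonzero. The original proof
depends on polynomial convexity and approximation in several complex variables.
Here we develop the path into an orthogonal group and use one classical fact in
a single variable, namely that an entire function of order less than one which
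is bounded on the real line is constant.
\end{abstract}

\section{Introduction and main result}

Hambly and Lyons \cite{HL10} proved in 2010 that a continuous path
$w:[0,T]\to\mathbb{R}^m$ of finite length is determined, up to translation and
tree-like pieces, by its \textit{signature} $g=(1,g_1,g_2,\cdots)$, where
\begin{equation}\label{eq:sig}
g_n\triangleq\int_{0<t_1<\cdots<t_n<T}dw_{t_1}\otimes\cdots\otimes dw_{t_n}.
\end{equation}
Their work raised the problem of reading off the length of a tree-reduced path
from the numbers $\|n!g_n\|^{1/n}$. Chang, Lyons and Ni \cite{CLN18} showed that
these numbers converge to their supremum along the degrees at which $g_n\neq0$.
Boedihardjo and Geng \cite{BG19} then removed the restriction on the degrees by
proving a non-vanishing theorem. A recent preprint of Medwed \cite{Med26}, which
identifies the limit with the length, quotes their theorem for the existence of
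the limit. Our purpose is to give a simpler proof of that theorem.

We work in the setting of \cite{BG19}. Let $V$ be a real Banach space. Its
algebraic tensor powers are equipped with \textit{reasonable tensor algebra
norms}, which means that
\begin{enumerate}
\item[(i)] $\|\xi\otimes\eta\|\leqslant\|\xi\|\,\|\eta\|$ for homogeneous
tensors $\xi,\eta$;
\item[(ii)] $\|\phi\otimes\psi\|\leqslant\|\phi\|\,\|\psi\|$ for bounded linear
functionals $\phi,\psi$ on any two tensor powers;
\item[(iii)] permutations of the tensor factors are isometries.
\end{enumerate}
The projective and the injective norms are examples. The integral
(\ref{eq:sig}) is taken in the completion $V^{\otimes n}$. As in \cite{BGLY16},
a continuous path $w:[0,T]\to V$ is \textit{tree-like} if $w=\beta\circ\alpha$,
where $\alpha$ is a continuous map from $[0,T]$ to a real tree with
$\alpha(0)=\alpha(T)$, and $\beta$ maps the tree to $V$. This notion does not
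involve the tensor norms. The uniqueness theorem, extended to Banach spaces by
Boedihardjo, Geng, Lyons and Yang, reads as follows.

\begin{thm}[\cite{HL10}; \cite{BGLY16}, Theorem 1.1]\label{thm:unique}
For any choice of reasonable tensor algebra norms, a continuous path of finite
length in $V$ is tree-like if and only if $g_n=0$ for all $n\geqslant1$.
\end{thm}

The result we prove is the main theorem of \cite{BG19}, in its full generality.

\begin{thm}\label{thm:main}
Let $V$ be a real Banach space with reasonable tensor algebra norms, and let $g$
be the signature of a continuous path $w:[0,T]\to V$ of finite length. Then
$g_n=0$ for infinitely many $n$ if and only if $w$ is tree-like.
\end{thm}

The statement contains the difficult direction of Theorem \ref{thm:unique} as a
special case, and like \cite{BG19} we take that theorem as known. It serves only
to translate ``trivial signature'' into ``tree-like''. The passage from
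infinitely many zero components to a trivial signature is proved below from
first principles.

The proof in \cite{BG19} first reduces to a signature supported on the multiples
of some $d\geqslant2$, and we keep this elementary step. The main work there is
to exclude such a signature. Even $d$ is handled by a topological argument on
tree-reduced paths. Odd $d$ requires complexified tensor norms, separation of
truncated signature paths, Weinstock's theorem on polynomial convexity, and a
polynomial approximation theorem in $\mathbb{C}^n$. We replace all of this by
Lemma \ref{lem:main}, which treats every $d$ at once and makes no use of reduced
paths. Its proof also yields a sharp version for rough paths
(Remark \ref{rem:rough}).

The tools in Lemma \ref{lem:main} have been used before. Chevyrev and Lyons
\cite{CL16} showed that unitary developments separate signatures, and Li, Lyu,
Ni and Tao \cite{LLNT24} extracted individual signature coordinates with
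tridiagonal antisymmetric matrices. The study of a development as an entire
function of a scaling parameter appears in work on the logarithmic signature;
see Lyons and Sidorova \cite{LS06} and Boguslavskaya \cite{Bog26}. What we add
is the observation that the symmetry under $d$-th roots of unity, on which
\cite{BG19} is also based, lowers the order of this entire function to at most
$1/d$ while keeping it bounded on the real line.

\section{Proof of the Main Theorem}

We only need scalar iterated integrals. For $f_1,\cdots,f_n\in V^*$, set
\[
g(f_1,\cdots,f_n)\triangleq
\int_{0<t_1<\cdots<t_n<T}df_1(w_{t_1})\cdots df_n(w_{t_n}),
\]
and define
\[
D\triangleq\{n\geqslant1:\ g(f_1,\cdots,f_n)\neq0
\text{ for some }f_1,\cdots,f_n\in V^*\}.
\]
By (ii), $f_1\otimes\cdots\otimes f_n$ extends to a bounded functional on
$V^{\otimes n}$, and its value at $g_n$ is $g(f_1,\cdots,f_n)$. Hence
\begin{equation}\label{eq:D}
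g_n=0\ \Longrightarrow\ n\notin D.
\end{equation}
We show that $D$ is empty as soon as it omits infinitely many positive integers.
An algebraic step places $D$ inside $d\mathbb{Z}$ for some $d\geqslant2$, and an
analytic step shows that this forces $D=\emptyset$.

\subsection{The algebraic ingredient}

The following is the scalar form of the reduction made in \cite{BG19}.

\begin{lem}\label{lem:alg}
If infinitely many positive integers lie outside $D$, then
$D\subseteq d\mathbb{Z}$ for some integer $d\geqslant2$.
\end{lem}

\begin{proof}
We may assume $D\neq\emptyset$. Splitting a product of two simplices into
simplices gives the shuffle formula: the product
$g(f_1,\cdots,f_m)\,g(f_{m+1},\cdots,f_{m+n})$ is a sum of terms
$g(f_{j_1},\cdots,f_{j_{m+n}})$. If the product is nonzero, so is one of the
terms. Thus $D$ is closed under addition.

The differences of elements of $D$ therefore form a subgroup of $\mathbb{Z}$,
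which contains every $n=2n-n\in D$. Write it as $d\mathbb{Z}$ with
$d\geqslant1$. If $d=1$, then $D$ contains two consecutive integers $a$ and
$a+1$. Every $m\geqslant a^2$ has the form $qa+r$ with
$0\leqslant r<a\leqslant q$, so that $m=(q-r)a+r(a+1)\in D$. This contradicts
the hypothesis.
\end{proof}

\subsection{The analytic ingredient}

We use the following textbook case of the Phragm\'en--Lindel\"of principle. Its
short proof is recalled in the appendix.

\begin{lem}\label{lem:PL}
Let $h$ be an entire function with $|h(z)|\leqslant C\exp(C|z|^{\rho})$ on
$\mathbb{C}$, for some $C>0$ and $0<\rho<1$. If $h$ is bounded on $\mathbb{R}$,
then $h$ is constant.
\end{lem}

\begin{lem}\label{lem:main}
If $D\subseteq d\mathbb{Z}$ for some integer $d\geqslant2$, then $D=\emptyset$.
\end{lem}

\begin{proof}
Fix $n\geqslant1$ and $f_1,\cdots,f_n\in V^*$. Let $E_{i,j}$
($0\leqslant i,j\leqslant n$) be the matrix units of size $n+1$, and put
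\[
A_t\triangleq\sum_{j=1}^{n}f_j(w_t)\,(E_{j-1,j}-E_{j,j-1}).
\]
This is a continuous path of real antisymmetric matrices, with finite length
$\ell$ in the operator norm. Its iterated integrals
\[
M_0\triangleq I,\qquad
M_k\triangleq\int_{0<t_1<\cdots<t_k<T}dA_{t_1}\cdots dA_{t_k}
\]
satisfy $\|M_k\|\leqslant\ell^k/k!$. The only walk from $0$ to $n$ in $n$
nearest-neighbour steps is $0,1,\cdots,n$, so
\begin{equation}\label{eq:corner}
(M_n)_{0,n}=g(f_1,\cdots,f_n).
\end{equation}

Each entry of $M_k$ is a linear combination of numbers
$g(f_{j_1},\cdots,f_{j_k})$. By hypothesis, $M_k=0$ unless $d$ divides $k$.
Consider the entire matrix function
\[
H(z)\triangleq\sum_{k=0}^{\infty}z^kM_{dk},
\]
which satisfies
\begin{equation}\label{eq:growth}
\|H(z)\|\leqslant\sum_{k=0}^{\infty}\frac{(\ell|z|^{1/d})^{dk}}{(dk)!}
\leqslant\exp\bigl(\ell|z|^{1/d}\bigr).
\end{equation}

For $x\in\mathbb{R}$, let $Y$ solve $dY_t=xY_t\,dA_t$ with $Y_0=I$. Picard
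iteration gives $Y_T=\sum_kx^kM_k=H(x^d)$. Writing $\top$ for the transpose
(without complex conjugation), we have
\[
d(Y_tY_t^{\top})=xY_t\,(dA_t+dA_t^{\top})\,Y_t^{\top}=0.
\]
Hence
\begin{equation}\label{eq:orth}
H(z)H(z)^{\top}=I
\end{equation}
for all $z\geqslant0$, and then for all $z\in\mathbb{C}$ by the identity
theorem. Since the $M_k$ are real, $H(z)$ is a real orthogonal matrix for every
real $z$, negative values included. Its entries are thus bounded by $1$ on
$\mathbb{R}$.

By (\ref{eq:growth}) and Lemma \ref{lem:PL} with $\rho=1/d$, every entry of $H$
is constant. So $M_k=0$ for all $k\geqslant1$, and (\ref{eq:corner}) gives
$g(f_1,\cdots,f_n)=0$. As $n$ and $f_1,\cdots,f_n$ were arbitrary,
$D=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $w$ is tree-like, then $g_n=0$ for all $n\geqslant1$ by
Theorem \ref{thm:unique}. Conversely, suppose that $g_n=0$ for infinitely many
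$n$. By (\ref{eq:D}) and Lemmas \ref{lem:alg} and \ref{lem:main}, $D$ is empty.
Now form the signature of $w$ in the completed \textit{injective} tensor powers.
By the definition of the injective norm, its $n$-th component has norm
\[
\sup_{\|f_1\|,\cdots,\|f_n\|\leqslant1}|g(f_1,\cdots,f_n)|=0.
\]
Theorem \ref{thm:unique}, applied with the injective norms, shows that $w$ is
tree-like.
\end{proof}

\begin{rem}\label{rem:rough}
The same argument shows exactly how much roughness a periodic pattern of zeros
requires. \textit{Let $g$ be the signature of a weakly geometric $p$-rough path
over $\mathbb{R}^m$, and suppose that $D=\{n\geqslant1:g_n\neq0\}$ is non-empty.
Then $d\triangleq\gcd D$ is at most $p$, and $D$ contains all large multiples of
$d$.}

Indeed, the shuffle formula still holds, so the proof of Lemma \ref{lem:alg},
applied to $D/d$, gives the second claim. For the first, let $M_k$ be the image
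of $g_k$ under the multiplicative extension of the linear map
$v\mapsto\sum_jf_j(v)(E_{j-1,j}-E_{j,j-1})$. Lyons' extension theorem
(\cite{Lyo98}, Theorem 2.2.1) gives $\|M_k\|\leqslant C^k/\Gamma(1+k/p)$ for
some $C$, so $H$ is entire of order at most $p/d$. For every path of finite
length, the orthogonality of $Y_T$ for all real $x$ means that
$\sum_{j+k=r}M_jM_k^{\top}=0$ for each $r\geqslant1$. These identities hold for
$g$ too, because each truncation of $g$ is the truncated signature of a path of
finite length (Chow's theorem; see \cite{FV10}, Chapter 7). This gives
(\ref{eq:orth}). If $d>p$, then Lemma \ref{lem:PL} with $p/d<\rho<1$ yields
$D=\emptyset$ as before, which is a contradiction.

The bound is attained by an example from \cite{BG19}: if $l$ is a nonzero
homogeneous Lie polynomial of degree $d$, then the $d$-rough path $\exp(tl)$ has
$D=\{d,2d,3d,\cdots\}$.
\end{rem}

\section*{Appendix}

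We include the classical argument for Lemma \ref{lem:PL}.

\begin{proof}[Proof of Lemma \ref{lem:PL}]
Choose $B>0$ with $|h|\leqslant B$ on $\mathbb{R}$, and fix $\sigma\in(\rho,1)$
and $\varepsilon>0$. The principal branch of $(-iz)^{\sigma}$ is continuous on
the closed upper half-plane and holomorphic in its interior, and its real part
is at least $|z|^{\sigma}\cos(\sigma\pi/2)$, where $\cos(\sigma\pi/2)>0$. The
function $h(z)\exp(-\varepsilon(-iz)^{\sigma})$ is therefore bounded by $B$ on
$\mathbb{R}$ and tends to zero at infinity in this half-plane. By the maximum
principle on large half-discs, it is bounded by $B$ throughout the half-plane.
Letting $\varepsilon\to0$ gives $|h|\leqslant B$ there. The same applies to
$h(-z)$, so $h$ is bounded on $\mathbb{C}$, and it is constant by Liouville's
theorem.
\end{proof}

\end{document}
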